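\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\rad}{\operatorname{rad}}

\title[The typical order of a unimodular matrix]
{A short proof that unimodular matrices have large order modulo most
integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurlberg proved, under the Generalized Riemann Hypothesis, that an
integer $b \neq 0,\pm1$, or a hyperbolic matrix in $SL_2(\Z)$, has
order at least $N^{1-\epsilon}$ modulo $N$ for almost all $N$. We give
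a short proof that covers both cases at once, together with the
corresponding theorem for prime moduli. The step from primes to
integers is an elementary first moment computation, and needs no
information on the Carmichael function or its matrix analogue.
\end{abstract}

\maketitle

\section{Introduction}

Let $b \neq 0,\pm 1$ be an integer. We write $\ord_N(b)$ for the
multiplicative order of $b$ modulo $N$; if $\gcd(b,N)>1$, the order is
taken modulo the largest divisor of $N$ coprime to $b$. According to
Artin's conjecture, a nonsquare $b$ has $\ord_p(b)=p-1$ for a positive
proportion of the primes $p$. Hooley \cite{hooley} derived this from
the Generalized Riemann Hypothesis (GRH).

How large is the order for almost all moduli? For primes, Erd\H{o}s
and Murty \cite{erdos-murty} showed on GRH that it is almost always
close to $p$. For general moduli the question was answered by Kurlberg
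\cite{kurlberg}. The three theorems below are his, here with somewhat
sharper bounds for the exceptional sets.

\begin{thm}
\label{t:b}
Assume GRH. Let $b \neq 0,\pm1$ be an integer and let $\epsilon>0$.
Then $\ord_N(b) \geq N^{1-\epsilon}$ for all but
$O(x (\log\log x)^3/\log x)$ integers $N \leq x$.
\end{thm}

The main subject of \cite{kurlberg} is the order $\ord_N(A)$ of a
matrix $A \in SL_2(\Z)$ that is hyperbolic, meaning $|\trace(A)|>2$.
Lower bounds for this order imply equidistribution of eigenfunctions
of quantized toral automorphisms \cite{kurlberg-rudnick}. The result
for primes is as follows.

\begin{thm}
\label{t:primes}
Assume GRH. Let $g$ be a hyperbolic matrix in $SL_2(\Z)$ or an integer
other than $0,\pm1$. Uniformly for $x \geq 3$ and $y>0$,
\begin{equation}
\label{e:tail}
|\{p \leq x : \ord_p(g) < p/y\}|
\ll \frac{x}{y\log x} + \frac{x \log\log x}{\log^2 x}.
\end{equation}
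If $f:\R^+\to\R^+$ increases to infinity, then $\ord_p(g) \geq p/f(p)$
for a density one set of primes. If moreover $f$ grows more slowly
than $\log x$,\footnote{We take this to mean that $f(x)/\log x$ is
eventually nonincreasing. The condition $f(x)=o(\log x)$ alone is not
sufficient; see the remark closing Section~\ref{s:primes}.}
then for $0<\epsilon<1$ the number of exceptional $p \leq x$ is
$O\bigl(x/(f(x)^{1-\epsilon}\log x)\bigr)$.
\end{thm}

From this we deduce the main theorem.

\begin{thm}
\label{t:A}
Assume GRH. Let $A \in SL_2(\Z)$ be hyperbolic and let $\epsilon>0$.
Then $\ord_N(A) \geq N^{1-\epsilon}$ for all but
$O(x (\log\log x)^3/\log x)$ integers $N \leq x$. In particular, the
inequality holds on a set of density one.
\end{thm}

The difficulty with composite $N$ is that the least common multiple of
the orders modulo the primes $p \mid N$ may be much smaller than their
product. Earlier proofs control the loss by a separate theorem. For
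matrices, \cite{kurlberg} quotes Proposition~11 of Kurlberg and Rudnick
\cite{kurlberg-rudnick}. For integers, it quotes the work of Erd\H{o}s,
Pomerance and Schmutz \cite{eps} on the Carmichael function
$\lambda(N)$. Kurlberg and Pomerance \cite[\S2]{kurlberg-pomerance}
shortened the reduction to $\lambda(N)$, but their argument still
quotes a lower bound for $\lambda(N)$. One must also discard those $N$
that have a large square factor, or a large factor made of primes
where the order is small.

We replace all of this by the inequality
\begin{equation}
\label{e:lcm}
a_1 \cdots a_k \leq \lcm(a_1,\dots,a_k) \prod_{i<j} \gcd(a_i,a_j),
\end{equation}
whose logarithm can be averaged over $N$ directly. The algebra is
shortened as well. One congruence handles split primes, inert primes
and integer bases together, and one paragraph replaces the three
lemmas on Kummer degrees in \cite{kurlberg}. Beyond the estimates of
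Chebyshev and Mertens, the only analytic results we quote are the
Brun--Titchmarsh inequality and the prime ideal theorem under GRH.

{\em Remarks:}
The division into ranges in Section~\ref{s:primes} is Hooley's, as
adapted in \cite{kurlberg, kurlberg-pomerance}; we only merge two of
the four ranges used there. For integers $g \geq 2$, the bound
\eqref{e:tail} is \cite[Theorem~23]{kurlberg-pomerance}. The Frobenius
condition in Lemma~\ref{l:split} and the use of norms and differents
in Lemmas~\ref{l:degree} and \ref{l:disc} come from \cite{kurlberg},
and the fact about real radicals in Lemma~\ref{l:degree} is classical.
That the loss in the least common multiple can be traced to pairs of
prime factors of $N$ is already used in \cite[\S5]{kurlberg-rudnick}.
Comparing a least common multiple with a product on a logarithmic
scale is familiar from the work of Erd\H{o}s and Tur\'an
\cite{erdos-turan} on random permutations, and sums like
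\eqref{e:logindex} below were studied by Pappalardi \cite{pappalardi}.

We have aimed at simplicity rather than sharpness. For integers $b$,
Li and Pomerance \cite{li-pomerance} found on GRH the more precise
typical size $N(\log N)^{-(1+o(1))\log\log\log N}$, which we do not
reprove. We know of no unconditional proof of the theorems above. The
recent preprint \cite{openai} announces, without GRH, that a nonsquare
$b$ is a primitive root for $\gg x/\log^2 x$ primes in $(x,2x)$, but
this says nothing about a typical prime.

\section{Preliminaries}

\subsection{Notation}

By GRH we mean the Riemann hypothesis for Dedekind zeta functions. The
letters $p$ and $q$ denote primes, and $D_F$ is the discriminant of a
number field $F$. Implied constants may depend on $g$, and on
$\epsilon$ and $f$ where these occur.

Throughout, $g$ stands for either $b$ or $A$. Since
$\ord_N(g^2) \leq \ord_N(g)$, we may replace $g$ by $g^2$, and so we
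assume that $b \geq 2$ and $\trace(A)>2$. Put
$$
\begin{array}{lll}
P(X) = X-b, & \Delta = b & \text{if } g=b,\\[2pt]
P(X) = X^2-\trace(A)X+1, \quad & \Delta = \trace(A)^2-4 \quad &
\text{if } g=A.
\end{array}
$$
Let $\eta>1$ be the largest root of $P$, and let
$K=\Q(\eta) \subset \R$. Either $K=\Q$, or $K$ is real quadratic and
$\eta$ is a unit with conjugate $\eta^{-1}$.

Suppose $p \nmid \Delta$, and write $o_p=\ord_p(g)$. The roots of $P$
in $\overline{\F}_p$ are simple and nonzero, and if there are two they
are inverse to each other. Hence each has multiplicative order $o_p$.
Put $\chi(p)=1$ if they lie in $\F_p$, and $\chi(p)=-1$ otherwise. Each
root $\rho$ satisfies $\rho^p=\rho^{\chi(p)}$, so
$$
i_p = \frac{p-\chi(p)}{o_p}
$$
is an integer. Whenever we write $i_p$, it is understood that
$p \nmid \Delta$. For the finitely many $p \mid \Delta$ we put $o_p=1$.
Thus $o_p$ always divides $p-1$ or $p+1$, and it divides $\ord_N(g)$
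whenever $p \mid N$.

\subsection{Kummer extensions and splitting of primes}

For $n \geq 1$ let $\zeta_n=e^{2\pi i/n}$, let $\alpha_n=\eta^{1/n}$ be
the positive real root, and put $Z_n=K(\zeta_n)$ and
$K_n=Z_n(\alpha_n)$. Then $K_n$ is the splitting field of $P(X^n)$ over
$\Q$. The automorphisms of $K_n$ that either fix every root of
$P(X^n)$, or invert every root, form a group $C_n$ of order at most
two. Let $F_n$ be its fixed field.

\begin{lem}
\label{l:split}
If $n \mid i_p$, then $p$ splits completely in $F_n$.
\end{lem}

\begin{proof}
Let $\PP$ be any prime of $K_n$ above $p$. As $n \mid p-\chi(p)$, we
have $p \nmid n\Delta$. So the roots of $P(X^n)$ are distinct and
nonzero modulo $\PP$, and in particular $p$ is unramified in $K_n$. Let
$\sigma$ be the Frobenius element of $\PP$, and let $\beta$ be a root
of $P(X^n)$. Since $\beta^n$ has order $o_p$ modulo $\PP$, and $n o_p$
divides $p-\chi(p)$,
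$$
\sigma(\beta) \equiv \beta^p \equiv \beta^{\chi(p)} \pmod{\PP}.
$$
Both $\sigma(\beta)$ and $\beta^{\chi(p)}$ are roots of $P(X^n)$, so
they are equal. Hence $\sigma \in C_n=\gal(K_n/F_n)$ for every $\PP$
above $p$, which proves the lemma.
\end{proof}

\subsection{The prime ideal theorem}

The following is the case of a trivial extension in the effective
Chebotarev theorem of Lagarias and Odlyzko, in the form given by Serre
\cite[Th\'eor\`eme~4]{serre}. It is our only use of GRH.

\begin{thm}
\label{t:pit}
Assume GRH. For every number field $F$ and $x \geq 2$, the number of
prime ideals of $F$ of norm at most $x$ is
$$
\operatorname{Li}(x) +
O\bigl(x^{1/2}(\log|D_F| + [F:\Q]\log x)\bigr),
$$
with an absolute implied constant.
\end{thm}

\begin{cor}
\label{c:count}
Assume GRH. For $2 \leq n \leq x$,
$$
|\{p \leq x : n \mid i_p\}| \ll
\frac{x}{n\phi(n)\log x} + x^{1/2}\log x.
$$
\end{cor}

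\begin{proof}
By Lemma~\ref{l:split}, each such $p$ is the norm of $[F_n:\Q]$ prime
ideals of $F_n$. Since $[K_n:F_n] \leq 2$ and $D_{F_n} \mid D_{K_n}$,
Lemmas~\ref{l:degree} and \ref{l:disc} below give
$[F_n:\Q] \gg n\phi(n)$ and $\log|D_{F_n}| \ll [F_n:\Q]\log x$. Now
apply Theorem~\ref{t:pit} to $F_n$ and divide by $[F_n:\Q]$.
\end{proof}

\subsubsection{The degree}

\begin{lem}
\label{l:degree}
We have $[K_n:\Q] \gg n\phi(n)$.
\end{lem}

\begin{proof}
As $[Z_n:\Q] \geq \phi(n)$, it suffices to show that
$m=[K_n:Z_n] \gg n$. The norm of $\alpha_n$ from $K_n$ to $Z_n$ is
$\alpha_n^m$ times a power of $\zeta_n$, so $\gamma=\alpha_n^m$ lies in
$Z_n$. Since $Z_n/K$ is abelian, the real field $K(\gamma)$ is normal
over $K$. The conjugates of $\gamma$ over $K$ are therefore real roots
of $X^n-\eta^m$, hence equal to $\pm\gamma$. It follows that
$\gamma^2=\eta^{2m/n}$ lies in $K$. This number exceeds $1$, and it is
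a rational integer if $g=b$ and a unit if $g=A$. So
$\eta^{2m/n} \geq c$, where $c>1$ is $2$ or the fundamental unit of
$K$, respectively. Taking logarithms gives $m \gg n$.
\end{proof}

\subsubsection{The discriminant}

\begin{lem}
\label{l:disc}
We have $\log|D_{K_n}| \ll [K_n:\Q]\log(2n)$.
\end{lem}

\begin{proof}
If an extension is generated by a root $\theta$ of a monic polynomial
$h$ over the integers of the base field, then its different contains
$h'(\theta)$. Taking $h=X^n-1$ and $h=X^n-\eta$, we see that the
differents of $Z_n/K$ and $K_n/Z_n$ contain $n$ and $n\eta$. Now $\eta$
divides $P(0)$, and differents multiply in towers, so the different of
$K_n/\Q$ contains the integer $n^2P(0)D_K$. Taking norms,
$|D_{K_n}| \leq |n^2P(0)D_K|^{[K_n:\Q]}$.
\end{proof}

\section{Proof of Theorem \ref{t:primes}}
\label{s:primes}

In proving \eqref{e:tail} we may take $x$ large. The bound is trivial
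for $y<2$, and for $y>\log x$ it follows from the case $y=\log x$. So
let $2 \leq y \leq \log x$, and put
$$
u = x^{1/2}/\log^3 x, \qquad v = x^{1/2}\log x.
$$
Let $p \leq x$ satisfy $p \nmid \Delta$ and $o_p<p/y$. Then $i_p>y/2$.
Let $n$ be the least divisor of $i_p$ exceeding $y/2$. If $n$ is
composite, it is a product of two smaller divisors of $i_p$, so
$n \leq y^2 \leq u$. We count the primes $p$ according to the size of
$n$.

{\em First step: $n>v$.}
Here $o_p \leq w$, where $w=2x/v$, so $p$ divides
$\prod_{k \leq w}|\det(g^k-1)|$. The $k$-th factor is $\eta^k-1$ or
$\eta^k+\eta^{-k}-2$, in either case a positive integer less than
$\eta^k$. The number of such $p$ is therefore
$$
\ll \sum_{k \leq w} k\log\eta \ll w^2 \ll \frac{x}{\log^2 x}.
$$

{\em Second step: $u<n \leq v$.}
Here $n$ is a prime $q$, and $p \equiv \pm1 \pmod q$. The
Brun--Titchmarsh inequality \cite{montgomery-vaughan} says that for
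$q<x$ a reduced class modulo $q$ contains at most
$2x/(\phi(q)\log(x/q))$ primes up to $x$. By Mertens' theorem, the
number of such $p$ is
$$
\ll \frac{x}{\log x}\sum_{u<q \leq v}\frac1q
\ll \frac{x}{\log x}
\left(\log\frac{\log v}{\log u}+\frac{1}{\log u}\right)
\ll \frac{x\log\log x}{\log^2 x}.
$$

{\em Third step: $n \leq u$.}
By Corollary~\ref{c:count}, the number of such $p$ is
$$
\ll \frac{x}{\log x}\sum_{n>y/2}\frac{1}{n\phi(n)} + u\,x^{1/2}\log x
\ll \frac{x}{y\log x}+\frac{x}{\log^2 x},
$$
where we used partial summation and the elementary bound
$\sum_{n \leq t} n/\phi(n) \ll t$. This proves \eqref{e:tail}.

Now let $f$ increase to infinity. There are $O(x/\log^2 x)$ primes up
to $x/\log x$, and to the larger primes we apply \eqref{e:tail} with
$y=f(x/\log x)$. This gives
$$
|\{p \leq x : \ord_p(g)<p/f(p)\}| \ll
\frac{x}{\log x}
\left(\frac{1}{f(x/\log x)}+\frac{\log\log x}{\log x}\right),
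$$
and the factor in parentheses tends to zero. If $f(x)/\log x$ is
eventually nonincreasing, then $f(x/\log x) \gg f(x)$ and
$f(x) \ll \log x$, so this factor is $O(1/f(x)^{1-\epsilon})$. \qed

\medskip
{\em Remark:}
For every $f$ with $1 \leq f(x) \ll \log x$, the bound \eqref{e:tail}
shows that $O(x/(f(x)^{1-\epsilon}\log x))$ primes $p \leq x$ have
$\ord_p(g)<p/f(x)$. This is the count made in \cite{kurlberg}. To
replace $p/f(x)$ by $p/f(p)$, some regularity of $f$ is necessary.
Indeed, for fixed $n$ the primes modulo which $P(X^n)$ splits into
distinct linear factors have density at least $1/(2n^2)$, and those
not dividing $\Delta$ have $\ord_p(g)<p/n$. Let $n_j=2^{6^j}$, and let
$f$ climb from $n_j$ to $n_j^5$ on $[x_j,x_j+1]$. If the $x_j$ grow
fast enough then $f(x)=o(\log x)$, yet for $x=x_j+1$ there are
$\gg x/(f(x)^{2/5}\log x)$ exceptional primes up to $x$.

\section{Proof of Theorems \ref{t:b} and \ref{t:A}}

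We first check \eqref{e:lcm} for positive integers $a_1,\dots,a_k$.
Given a prime $q$, choose $a_i$ containing the highest power of $q$.
That power appears in the least common multiple, and the power of $q$
in any other $a_j$ appears in $\gcd(a_i,a_j)$. So the left side of
\eqref{e:lcm} divides the right side.

Apply this to the numbers $o_p$ with $p \mid N$, all of which divide
$\ord_N(g)$. With $\rad(N)=\prod_{p \mid N}p$, we get
$\log(N/\ord_N(g)) \leq R(N)$, where
$$
R(N) = \log\frac{N}{\rad(N)}
+ \sum_{p \mid N}\log\frac{p+1}{o_p}
+ \sum_{\substack{p<q\\ pq \mid N}}\log\gcd(o_p,o_q).
$$
We have written $p+1$ in place of $p$ so that every term is
nonnegative.

\begin{lem}
\label{l:mean}
Assume GRH. For large $x$,
$$
\sum_{N \leq x}R(N) \ll x(\log\log x)^3.
$$
\end{lem}

\begin{proof}
A positive integer $d$ has at most $x/d$ multiples up to $x$, so
$$
\frac1x\sum_{N \leq x}R(N) \leq
\sum_{p}\sum_{k \geq 2}\frac{\log p}{p^k}
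+ \sum_{p \leq x}\frac1p\log\frac{p+1}{o_p}
+ \sum_{p<q \leq x}\frac{\log\gcd(o_p,o_q)}{pq}.
$$
The first sum on the right converges.

For the second sum, let $t \geq 3$. By \eqref{e:tail}, all but
$O(t\log\log t/\log^2 t)$ primes $p \leq t$ have $o_p \geq p/\log t$.
For these $\log((p+1)/o_p) \ll \log\log t$, and for the others
$\log((p+1)/o_p) \ll \log t$. Hence
\begin{equation}
\label{e:logindex}
\sum_{p \leq t}\log\frac{p+1}{o_p} \ll \frac{t\log\log t}{\log t},
\end{equation}
and by partial summation the second sum is $O((\log\log x)^2)$.

For the third sum, put $z=\log^2 x$. The pairs with
$\gcd(o_p,o_q) \leq z$ contribute at most
$$
(\log z)\Bigl(\sum_{p \leq x}\frac1p\Bigr)^2 \ll (\log\log x)^3.
$$
If $\gcd(o_p,o_q)=d>z$, then $p$ and $q$ are both of the form
$kd \pm 1$ with $1 \leq k \leq x$. Ignoring their primality, we bound
the contribution of these pairs by
$$
\sum_{d>z}(\log d)\Bigl(\sum_{k \leq x}\frac{2}{kd-1}\Bigr)^2
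\ll \log^2 x\sum_{d>z}\frac{\log d}{d^2} \ll \log\log x.
$$
Adding the three sums proves the lemma.
\end{proof}

If $x^{1/2}<N \leq x$ and $\ord_N(g)<N^{1-\epsilon}$, then
$R(N)>\frac{\epsilon}{2}\log x$. Since $R$ is nonnegative,
Lemma~\ref{l:mean} gives
$$
|\{N \leq x : \ord_N(g)<N^{1-\epsilon}\}|
\ll x^{1/2}+\frac{x(\log\log x)^3}{\epsilon\log x}.
$$
This is Theorem~\ref{t:b} when $g=b$, and Theorem~\ref{t:A} when $g=A$.
\qed

\end{document}
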